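\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\fp}{\operatorname{f.p.}}
\newcommand{\MDH}{\mc M_{\operatorname{DH}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The non-abelian Hodge correspondence with poles along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

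\begin{document}

\begin{abstract}
We prove a non-abelian Hodge correspondence for solutions of Hitchin's equations with poles along closed curves. On a compact Riemann surface with boundary, every Higgs bundle and every flat bundle, of any rank, has a unique harmonic metric with any prescribed Nahm pole. No stability, genericity or largeness assumption is needed. The metric is smooth up to the boundary after multiplication by a power of the distance, and every pole of this kind is generically a Nahm pole. We also give the necessary and sufficient condition for the solutions on the two sides of a curve to join smoothly. This answers two questions of Heller, Schiemanowski and Weiss. Solutions which join smoothly give real holomorphic sections of the Deligne--Hitchin moduli space that are not twistor lines, and we construct examples of arbitrarily large energy in every rank.
\end{abstract}

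\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The non-abelian Hodge correspondence relates Higgs bundles and flat bundles on a Riemann surface through harmonic metrics, that is, through solutions of Hitchin's self-duality equations
\[
F_h+[\Phi\wedge\Phi^*]=0,\qquad \bar\partial\Phi=0 .
\]
It is known on closed surfaces \cite{Hi87,Do87,Co88,Si88} and for solutions with singularities at isolated points \cite{Si90,BB}. Solutions which blow up along real curves arose from Simpson's question \cite{Si97} whether every real holomorphic section of the Deligne--Hitchin moduli space $\MDH$ is a twistor line. The counterexamples in \cite{HH,He} are solutions of this kind, and their harmonic maps cross the sphere at infinity of hyperbolic $3$-space.

Heller, Schiemanowski and Weiss \cite{HSW} call such maps \emph{transgressive} and propose to extend the non-abelian Hodge correspondence to this singular setting. By gluing, they construct solutions of rank two with poles along the core loops of Strebel cylinders, for sufficiently large Higgs fields whose determinant has simple zeros. They leave open the existence problem for general Higgs bundles \cite[\S4.1]{HSW}, and they ask for necessary and sufficient conditions for smoothness through the singular curves \cite[\S5.3]{HSW}. In this paper we establish the correspondence and answer both questions, in arbitrary rank.

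Let $\Sigma$ be a compact connected Riemann surface with non-empty boundary $\Gamma$, and let $z=x+iy$ be a holomorphic coordinate near $\Gamma=\{x=0\}$. A \emph{pole datum} $(F,k)$ on a Higgs bundle or flat bundle $E\to\Sigma$ consists of a filtration $F$ of $E|_\Gamma$ and a metric $k$ on its graded bundle. The Higgs field, or the connection along $\Gamma$, is required to induce the lowering operator of a unitary $\mf{sl}_2$-representation on the graded bundle (Definition \ref{def:datum}). If $H$ is the grading operator, a metric $h$ has a \emph{Nahm pole} of type $(F,k)$ if
\begin{equation}\label{eq:pole}
x^{-H/2}\,h\,x^{-H/2}\longrightarrow 1\qquad\text{uniformly as }x\to0
\end{equation}
in a frame adapted to the datum. For $\SL(2,\C)$-Higgs bundles, a non-trivial pole datum is just a line subbundle of $E|_\Gamma$ which is nowhere an eigenline of $\Phi$.

\begin{thm}[Theorems \ref{thm:exist} and \ref{thm:smooth}]\label{thm:A}
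Every Higgs bundle and every flat bundle on $\Sigma$ with a pole datum $(F,k)$ has a unique harmonic metric $h$ on the interior of $\Sigma$ with a Nahm pole of type $(F,k)$. For large $M$, both $x^Mh$ and $x^Mh^{-1}$ are smooth up to the boundary.
\end{thm}

The gluing solutions of \cite{HSW} satisfy \eqref{eq:pole} on both sides of the core loops. They are therefore instances of Theorem \ref{thm:A}, which shows that they exist for Higgs fields of every size and are smooth from each side in the above sense.

\begin{thm}[Theorem \ref{thm:corr}]\label{thm:B}
Harmonic metrics induce an equivalence of groupoids
\[
\{\text{Higgs bundles on $\Sigma$ with pole data}\}\ \simeq\ \{\text{flat bundles on $\Sigma$ with pole data}\}.
\]
It preserves the $\mf{sl}_2$-type at each boundary circle and is compatible with direct sums, tensor products and duals.
\end{thm}

Condition \eqref{eq:pole} may look like a special ansatz. In fact it describes the generic behavior of an arbitrary pole.

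\begin{thm}[Theorem \ref{thm:generic}]\label{thm:C}
Let $h$ be a harmonic metric for a Higgs bundle near a boundary arc, and suppose that $x^Mh$ and $x^Mh^{-1}$ are smooth up to the arc for some $M$. Then $h$ has a Nahm pole near every point of an open dense subset of the arc.
\end{thm}

Now let $\Gamma$ be a union of disjoint analytic circles in a closed surface $X$. Suppose that on each circle all eigenvalues of $H$ have the same parity, as is automatic in rank two. Theorem \ref{thm:A} gives a solution on both sides of $\Gamma$. We call it \emph{transgressive} if $x^Mh$ is smooth across $\Gamma$, after the appropriate change of sign on one side. In rank $n$, each side determines a \emph{Neumann coefficient} $\nu_\pm$, which is a function on $\Gamma$ with values in the Hermitian $n\times n$ matrices.

\begin{thm}[Theorems \ref{thm:criterion}, \ref{thm:section} and \ref{thm:converse}]\label{thm:D}
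The solution is transgressive if and only if $\nu_+=\nu_-$. A transgressive solution with a non-trivial pole and globally consistent signs, for a stable $\SL(n,\C)$-Higgs bundle, defines a $\tau$-real holomorphic section of $\MDH$ which is not a twistor line. Conversely, in rank two, every stable negative $\tau$-real section is given by a solution on the complement of a real analytic set, whose poles along curves are generically transgressive Nahm poles.
\end{thm}

\begin{thm}[Theorem \ref{thm:examples}]\label{thm:E}
Let $X$ have genus at least $2$ and an antiholomorphic involution whose fixed point set disconnects $X$. For every $n\ge2$, the $\SL(n,\C)$ Deligne--Hitchin moduli space of $X$ has $\tau$-real sections of arbitrarily large energy which are not twistor lines.
\end{thm}

Existence and uniqueness in Theorem \ref{thm:A} follow from a scalar barrier, and the main work concerns the boundary. The indicial operator is $-x^2\partial_x^2$ plus the Casimir operator of $\mf{sl}_2$. It has a resonance in every irreducible summand of $\mf{gl}_n$, so the general theory gives an expansion with logarithms and fractional powers. We remove these terms using the associated family of $\lambda$-connections. This family has formal frames whose coefficients are \emph{polynomial} in $\lambda$. Looking at the top coefficient shows that a formal solution is determined by its $\lambda$-connections (Proposition \ref{prop:rigid}). These contain neither logarithms nor fractional powers, and hence the metric does not. The same frames produce the real sections.

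Several special cases of the existence statement were known. For $H=0$ it is the ordinary Dirichlet problem \cite{Do92,Ham,Co92}. For flat $\SL(2,\C)$-bundles it is the asymptotic Dirichlet problem for harmonic maps to $\mathbb H^3$ studied by Li and Tam \cite{LT}; see also \cite{AM}. Complete solutions for cyclic Higgs bundles on open surfaces are due to Li and Mochizuki \cite{LM1}, and we use the method of exhaustion as in \cite{LM2}. Nahm poles and their relation to filtrations are familiar from gauge theory in dimensions three and four \cite{GW,MW,HM}, as is the role of the Casimir operator. The identification of homogeneous solutions with $\mf{sl}_2$-triples goes back to the study of Nahm's equations \cite{Kr}. The converse in Theorem \ref{thm:D} uses the loop group factorization of \cite{BHR,HH}. For $n=2$, the statement of Theorem \ref{thm:E} is essentially \cite[Theorem 1.3]{HSW}; see Remark \ref{rem:symmetry}.

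We do not solve the free boundary problem of finding, for an arbitrary Higgs bundle on a closed surface, a curve and a pole datum with $\nu_+=\nu_-$. Theorem \ref{thm:D} reduces the construction of transgressive solutions to this equation, and Theorem \ref{thm:E} solves it for a symmetric class.

\section{Preliminaries}

\subsection{Gauge-theoretic background}
Bundles, connections and Higgs fields on $\Sigma$ are smooth up to the boundary and have rank $n$. Near each boundary circle we fix a holomorphic coordinate $z=x+iy$ which identifies a collar with $[0,\epsilon)\times\R/2\pi\Z$. We write $\Delta=\partial_x^2+\partial_y^2$ and $\Phi=\varphi\,dz$, and $\dagger$ denotes the conjugate transpose. In a holomorphic frame Hitchin's equation is
\begin{equation}\label{eq:hitchin}
\partial_{\bar z}(h^{-1}\partial_zh)=[\varphi,\varphi^*],\qquad \varphi^*=h^{-1}\varphi^\dagger h .
\end{equation}
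If $\nabla$ is the Chern connection, it says that the operators
\[
D''_\lambda=\nabla_{\bar z}+\lambda\varphi^*,\qquad D'_\lambda=\lambda\nabla_z+\varphi
\]
commute for all $\lambda\in\C$. Thus $\nabla^\lambda=\nabla+\lambda^{-1}\Phi+\lambda\Phi^*$ is flat, and we put $D=\nabla^1$. Conversely, a metric on a flat bundle $(E,D)$ is harmonic, as an equivariant map to $\operatorname{GL}(n,\C)/\operatorname U(n)$, exactly when $D$ arises in this way.

Let $K_h$ be the error term of a metric $h$. This is the difference of the two sides of \eqref{eq:hitchin} for a Higgs bundle, and the tension field for a flat bundle. We use the following known facts.
\begin{enumerate}[(F1)]
\item On a compact surface with non-empty boundary there is a harmonic metric with any given smooth boundary values. See \cite{Do92} and \cite[\S2]{LM2} for Higgs bundles, and \cite{Ham,Co92} for flat bundles.
\item Let $h,h'$ be two metrics and $s=h^{-1}h'$. For Higgs bundles put $\sigma(h,h')=\max_\pm\log(\frac1n\tr s^{\pm1})$, and for flat bundles let $\sigma(h,h')$ be the distance in the symmetric space. Then $-\Delta\sigma\le C(|K_h|+|K_{h'}|)$ weakly \cite[Lemma 3.1]{Si88}, \cite{SY}. In both cases $\sigma\geq0$ is a proper function of $s$, and $|\log s|^2\le C\sigma$ when $\sigma\le1$.
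\item A sequence of harmonic metrics which are locally uniformly bounded, together with their inverses, has a subsequence converging smoothly on compact sets \cite[\S2]{LM2}, \cite{Ch}.
\item If the eigenvalues of $\varphi$ are bounded by $\Lambda$ on a disc of radius $r$ and $h$ is harmonic, then $|\varphi|_h\le C_n(\Lambda+1/r)$ at the center \cite[Proposition 2.1]{Mo}.
\end{enumerate}

\subsection{The model solutions}
A \emph{unitary triple} consists of $n\times n$ matrices $e,H,f$ with
\[
H\text{ diagonal},\qquad e=f^\dagger,\qquad [H,f]=-2f,\qquad [e,f]=H .
\]
The eigenvalues of $H$ are integers, called \emph{weights}. A matrix has weight $m$ if $\ad H$ acts on it by $m$. Under the triple, $\mf{gl}_n$ is a sum of irreducible representations $V_j$ of dimension $2j+1$. We write $\pi_j$ for the projection onto the sum of the copies of $V_j$. The Casimir operator
\[
\mathsf C=\tfrac14(\ad H)^2+\tfrac12\ad H+\ad f\,\ad e
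\]
acts on $V_j$ by $j(j+1)$.

The metric $h=x^H$ solves \eqref{eq:hitchin} for $\varphi=f/2$. Conjugation by $x^{H/2}$ gives the unitary form
\begin{equation}\label{eq:modelH}
\nabla_{\bar z}=\partial_{\bar z}-\frac H{4x},\qquad \varphi=\frac f{2x}.
\end{equation}
The associated flat connection is $D_x=\partial_x-H'/(2x)$, $D_y=\partial_y+f'/x$, with $H'=-e-f$ and $f'=\frac i2(H+f-e)$. These matrices satisfy $[H',f']=-2f'$ and $[f'^\dagger,f']=H'$, so an element of $\operatorname{SU}(2)$ conjugates them to $H$ and $f$. After this constant change of unitary frame,
\begin{equation}\label{eq:modelF}
D_x=\partial_x-\frac H{2x},\qquad D_y=\partial_y+\frac fx .
\end{equation}
This is the unitary form of the metric $x^H$ for the connection $d+f\,dy$.

\subsection{Pole data}
Along $\Gamma$, let $\delta$ denote $2\varphi$ for a Higgs bundle and $D_y$ for a flat bundle.

\begin{defn}\label{def:datum}
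A \emph{pole datum} is a pair $(F,k)$ of the following kind. First, $F=(F^a)_{a\in\Z}$ is a finite decreasing filtration of $E|_\Gamma$ by smooth subbundles with $\delta F^a\subset F^{a-2}$. Let $N\colon\gr^a\to\gr^{a-2}$ be the induced bundle map, and let $H$ act on $\gr^a$ by $a$. Second, $k$ is a Hermitian metric on $\bigoplus_a\gr^a$, with orthogonal summands, such that $[N^*,N]=H$.
\end{defn}

By $\mf{sl}_2$-theory, $k$ exists exactly when $N^a\colon\gr^a\to\gr^{-a}$ is an isomorphism for all $a\geq0$. It then amounts to a free choice of metrics on the primitive bundles $\ker N^{a+1}\subset\gr^a$. The $\mf{sl}_2$-type may differ from one circle to another. For the irreducible type, $F$ is generated by a line of cyclic vectors of $\varphi$, or it is the osculating flag of a non-degenerate equivariant curve in $\C\mathbb P^{n-1}$.

Complex bundles on a circle are trivial. Choosing unitary frames of the primitive bundles, applying powers of $N$, normalizing and lifting, we get a frame of $E|_\Gamma$ in which $F$ and $k$ are standard and $N=f$ belongs to a constant unitary triple. We extend it to the collar as follows, and call the result an \emph{adapted frame}.
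\begin{itemize}
\item For a flat bundle we use parallel transport in $x$. Then $D=d+B(y)\,dy$, and $B-f$ has only components of weight $\ge-1$.
\item For a Higgs bundle we solve the Cauchy--Riemann equation as a power series in $x$ and apply Borel's lemma, so that $\bar\partial_E=\bar\partial+O(x^\infty)$. A formally holomorphic series is determined by its values on $\Gamma$. Hence, up to $O(x^\infty)$, the matrix $\varphi-f/2$ has only components of weight $\ge-1$.
\end{itemize}
For the same reason, a change of adapted frame $g$ has no components of negative weight up to $O(x^\infty)$. Its weight zero part is unitary on $\Gamma$. Thus $x^{H/2}gx^{-H/2}$ tends to a unitary matrix, and condition \eqref{eq:pole} does not depend on the adapted frame. It can also be checked in adapted frames over arcs.

The datum is determined by a metric satisfying \eqref{eq:pole}. Indeed, $F^a$ consists of the boundary values $v$ of smooth sections $u$ with $|u|_h^2=O(x^a)$, and $k(v,v)$ is the minimum of $\lim x^{-a}|u|^2_h$ over such $u$.

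\subsection{Expansions}
Let $\mc A$ be the ring of formal series
\[
\sum_{p\in\frac12\Z,\ p\ge p_0}x^p\,a_p(y,\log x),
\]
where $a_p$ is a polynomial in $\log x$ with coefficients smooth in $y$. Here $y$ ranges over the circle or over an arc. A series without logarithms and with integer exponents is called \emph{Laurent}, and a \emph{power series} if moreover $p_0\ge0$. The substitution
\[
\mf m\colon\quad x^{1/2}\mapsto-x^{1/2},\qquad \log x\mapsto\log x+1
\]
is an automorphism of $\mc A$ which commutes with $\partial_x$ and $\partial_y$. Its fixed points are exactly the Laurent series.

Let $\mc C^\mu$ be the space of functions $u$ on the open collar with $(x\partial_x)^i\partial_y^lu=O(x^\mu)$ for all $i,l$. A function \emph{has an expansion} in $\mc A$ if it differs from the partial sums by elements of $\mc C^\mu$ with $\mu\to\infty$. By Borel's construction every series is an expansion. If the expansion of $u$ is a power series, then $u$ is smooth up to $x=0$.

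Given a unitary triple, we assign to a matrix term $x^p(\log x)^la(y)$, with $a$ of weight $m$, the \emph{order} $p+m/2$. The order of a series is the least order of its terms. In other words, it is the leading exponent after conjugation by $x^{H/2}$. We have $\ord(ab)\ge\ord a+\ord b$. The derivative $\partial_x$ lowers the order by at most one, and $\partial_y$ does not lower it.

\begin{lemma}\label{lem:ode}
Let $c\in\C$. All matrices below have entries in $\mc A$.
\begin{enumerate}[(a)]
\item If $(\partial_x+c\partial_y)T=AT+TB$ with power series $A$ and $B$, then $T$ is a power series.
\item If $\ord b>-1$, there is $\rho$ with $\ord\rho>0$ and $(\partial_x+c\partial_y+b)(1+\rho)=0$. If the coefficients of $b$ are polynomials in $\lambda$ vanishing at $\lambda=0$, the same can be arranged for $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x^pP(y,\log x)$ be the term with the smallest exponent in a non-zero solution. The equation gives $pP+P'=0$, where the prime is the derivative in $\log x$. So $p=0$ and $P'=0$. Now $\mf mT-T$ is a solution without terms of exponent $\le0$, and therefore vanishes.

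(b) Termwise integration is a right inverse $I$ of $\partial_x$ which raises the order by one. The map $\rho\mapsto-I(c\partial_y\rho+b+b\rho)$ raises the order of differences by at least $\frac12$. Its iterates, starting at $0$, converge to a solution, and each coefficient is obtained after finitely many steps.
\end{proof}

\section{Formal solutions and $\lambda$-connections}\label{sec:formal}

Fix a unitary triple and a power series $\varphi$ with $\partial_{\bar z}\varphi=0$ and $\ord(\varphi-f/2)>-1$. The Taylor series of a Higgs field in an adapted frame is of this form. A \emph{formal solution} is a matrix $h=x^H(1+r)$ over $\mc A$ with $\ord r>0$ which satisfies \eqref{eq:hitchin}. Up to terms of order $>-1$ we then have
\begin{equation}\label{eq:leading}
\varphi\equiv\frac f2,\qquad \varphi^*\equiv\frac e{2x^2},\qquad h^{-1}\partial_zh\equiv\frac H{2x}.
\end{equation}

\subsection{Holomorphic frames}
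\begin{prop}\label{prop:frame}
For every formal solution there is a matrix $G(\lambda)=\exp(\lambda e/x)(1+\rho(\lambda))$ with $\ord\rho>0$ and $G(0)=1$, whose coefficients are polynomials in $\lambda$, such that
\begin{equation}\label{eq:frame}
G^{-1}\circ D''_\lambda\circ G=\partial_{\bar z},\qquad G^{-1}\circ D'_\lambda\circ G=\lambda\partial_z+B(\lambda).
\end{equation}
The matrix $B(\lambda)$ is a power series.
\end{prop}
\begin{proof}
The matrix $\exp(\lambda e/x)$ is polynomial in $\lambda$, has order zero, and is annihilated by $\partial_{\bar z}+\lambda e/(2x^2)$. By \eqref{eq:leading}, it conjugates $2D''_\lambda$ to $\partial_x+i\partial_y+b$, where $\ord b>-1$ and $b$ vanishes at $\lambda=0$. Lemma \ref{lem:ode}(b) provides $\rho$. Since $D'_\lambda$ and $D''_\lambda$ commute, $\partial_{\bar z}B=0$, and Lemma \ref{lem:ode}(a) applies.
\end{proof}

\subsection{Rigidity}
\begin{prop}\label{prop:rigid}
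Let $h_1,h_2$ be formal solutions for the same $\varphi$, with frames $G_1,G_2$ as in Proposition \ref{prop:frame}. If $B_1(\lambda)=B_2(\lambda)$ for all $\lambda$, then $h_1=h_2$ and $G_1=G_2$.
\end{prop}
\begin{proof}
Write $h_2=h_1(1+u)$ and $G_2G_1^{-1}=1+\xi(\lambda)$. Both $u$ and $\xi$ have positive order, $u$ is independent of $\lambda$, and $\xi(0)=0$. Suppose that they do not both vanish. Let $\mu>0$ be the smaller of their orders, and let $u_\mu$ and $\xi_\mu$ be their parts of order exactly $\mu$. Then
\[
\zeta(\lambda)=u_\mu+\xi_\mu(\lambda)
\]
is a non-zero polynomial in $\lambda$, and $\xi_\mu=\zeta-\zeta(0)$.

By assumption, $1+\xi$ intertwines the operators $D'_\lambda,D''_\lambda$ of $h_1$ with those of $h_2$. The adjoint $\varphi^*$ for $h_2$ is obtained from that for $h_1$ by conjugation with $1+u$, and
\[
h_2^{-1}\partial_zh_2=(1+u)^{-1}\bigl(h_1^{-1}\partial_zh_1\,(1+u)+\partial_zu\bigr).
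\]
By \eqref{eq:leading}, the parts of order $\mu-1$ of the two intertwining relations are
\[
\lambda\Bigl(\partial_x\zeta+\frac1x[H,\zeta]\Bigr)+[f,\xi_\mu]=0,\qquad
\frac\lambda{x^2}[e,\zeta]+\partial_x\xi_\mu=0 .
\]
Let $\zeta_d\lambda^d$ be the top term of $\zeta$. Since $\xi_\mu$ has degree at most $d$, the coefficients of $\lambda^{d+1}$ give
\[
x\partial_x\zeta_d+[H,\zeta_d]=0,\qquad [e,\zeta_d]=0 .
\]
The component of $\zeta_d$ of weight $m$ is $x^{\mu-m/2}P(y,\log x)$, and the first equation says $(\mu+m/2)P+P'=0$. Hence $\zeta_d$ has pure weight $-2\mu<0$. But $\ad e$ is injective on matrices of negative weight, so $\zeta_d=0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:laurent}
Every formal solution $h$ is a Laurent series, and so is every frame $G(\lambda)$ as in Proposition \ref{prop:frame}.
\end{cor}
\begin{proof}
The automorphism $\mf m$ preserves the order and fixes $\varphi$, $\varphi^\dagger$, $x^H$, $\exp(\lambda e/x)$ and the power series $B(\lambda)$. So $\mf mh$ is a formal solution with frame $\mf mG$ and the same $B(\lambda)$. By Proposition \ref{prop:rigid}, $\mf mh=h$ and $\mf mG=G$.
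\end{proof}

\section{Construction of the solutions}

In this section $E$ is either a Higgs bundle or a flat bundle, with a pole datum. In an adapted frame we write
\[
h=x^{H/2}e^\gamma x^{H/2}
\]
with $\gamma$ Hermitian, so that \eqref{eq:pole} means $\gamma\to0$.

\subsection{The equation near the boundary}
\begin{lemma}\label{lem:equation}
On the collar, $h$ is harmonic if and only if
\begin{equation}\label{eq:main}
L\gamma=R(\sqrt x,y,\gamma,x\partial_x\gamma,x\partial_y\gamma),\qquad
L=-x^2\partial_x^2-(x\partial_y+J)^2+\mathsf C+J^2 .
\end{equation}
Here $J$ is a constant skew-adjoint operator with $\mathsf C+J^2\ge0$. The function $R$ is smooth and at most quadratic in its last two arguments. For $x=0$ it vanishes to second order at the origin of its last three arguments.
\end{lemma}
\begin{proof}
Conjugation by $x^{H/2}$ turns the metric into $e^\gamma$. It turns the Higgs bundle into \eqref{eq:modelH} and the flat bundle into \eqref{eq:modelF}, up to terms which are $x^{-1/2}$ times smooth functions of $(\sqrt x,y)$. The principal part of the equation is $e^{-\gamma}\Delta e^\gamma$, and the differential of $\exp$ at a Hermitian matrix is invertible. After multiplying by $x^2$ we can therefore solve for $x^2\Delta\gamma$. The resulting coefficients are smooth in $(\sqrt x,y)$ and agree at $x=0$ with those of the model, for which $\gamma=0$ is a solution.

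It remains to linearize at the model. For \eqref{eq:modelH} we get
\[
-4x^2\bigl(\nabla_{\bar z}\nabla_z\gamma-[\varphi,[\varphi^\dagger,\gamma]]\bigr)=-x^2\Delta\gamma-ix[H,\partial_y\gamma]+\mathsf C\gamma ,
\]
which is $L\gamma$ with $J=\frac i2\ad H$. For \eqref{eq:modelF} we get the Jacobi operator
\[
-x^2\partial_x^2-\bigl(x\partial_y+\tfrac12\ad(f-e)\bigr)^2+\tfrac14(\ad H)^2+\tfrac14\bigl(\ad(e+f)\bigr)^2,
\]
which is $L$ with $J=\frac12\ad(f-e)$. In both cases $\mathsf C+J^2$ is a sum of squares of two self-adjoint operators.
\end{proof}

\subsection{Existence and uniqueness}
\begin{thm}\label{thm:exist}
There is a unique harmonic metric on the interior of $\Sigma$ with a Nahm pole of type $(F,k)$. It satisfies $\gamma=O(x^{1/4})$.
\end{thm}
\begin{proof}
In this proof Laplacians and error terms refer to a conformal metric which is smooth on $\Sigma$. Let $h_0$ be a metric on the interior which equals $x^H$ near the boundary. By Lemma \ref{lem:equation}, $|K_{h_0}|=O(x^{-3/2})$. Let $\beta$ solve $-\Delta\beta=1$ with $\beta|_\Gamma=0$. By Hopf's lemma $\beta$ is comparable to $x$ and $d\beta\ne0$ on $\Gamma$. Hence
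\[
-\Delta\beta^{1/2}=\tfrac12\beta^{-1/2}+\tfrac14\beta^{-3/2}|d\beta|^2\ \ge\ c\,|K_{h_0}|
\]
for some $c>0$.

Remove the collars $\{x<t\}$ and let $h_t$ be a harmonic metric on the remaining surface with the boundary values of $h_0$, given by (F1). By (F2) and the maximum principle, $\sigma(h_t,h_0)\le C\beta^{1/2}$ with $C$ independent of $t$. By (F3), a subsequence converges as $t\to0$ to a harmonic metric $h$ with $\sigma(h,h_0)\le C\beta^{1/2}$. Thus $|\gamma|\le Cx^{1/4}$.

If $h'$ is a second solution, then $\sigma(h,h')$ is subharmonic and tends to zero at $\Gamma$. So it vanishes.
\end{proof}

By uniqueness, the solution is compatible with direct sums, tensor products, duals and determinants. In particular, $\det h=1$ for an $\SL(n,\C)$-bundle whose pole datum has $\det k=1$.

\subsection{Behavior at the boundary}
\begin{prop}\label{prop:expansion}
The matrix $\gamma$ has an expansion in $\mc A$ with positive exponents.
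\end{prop}
\begin{proof}
Let $\|u\|_m$ be the supremum of $x^{-1/4}$ times the $C^{m,\alpha}$-norm of $u$, taken over unit discs of the metric $x^{-2}|dz|^2$ near the boundary.

\emph{Step 1: $\|\gamma\|_m<\infty$ for all $m$.} On these discs \eqref{eq:main} is a uniformly elliptic system with uniformly smooth coefficients and quadratic growth in the gradient. Its inhomogeneous term is $O(x^{1/2})$, and $\sup|\gamma|=O(x^{1/4})$ is small. By the inequality $\|d\gamma\|_{L^{2p}}^2\le C\|\gamma\|_{L^\infty}\|\gamma\|_{W^{2,p}}$, the quadratic term is absorbed in the interior $W^{2,p}$-estimate. The Schauder estimates then give the claim.

\emph{Step 2: $\gamma\in\mc C^{1/4}$.} Let $u$ vanish for $x\ge\epsilon$ and satisfy $\|u\|_2<\infty$. Since $J$ is skew-adjoint and $\mathsf C+J^2\ge0$, Kato's inequality gives $-x^2\Delta|u|\le|Lu|$. We also have $-x^2\Delta x^{1/4}=\frac3{16}x^{1/4}$. The maximum principle and the Schauder estimates yield
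\begin{equation}\label{eq:apriori}
\|u\|_2\le C\|Lu\|_0,
\end{equation}
with $C$ independent of $\epsilon$.

Suppose inductively that $\|\partial_y^i\gamma\|_m<\infty$ for all $i\le l$ and all $m$. Let $u_t$ be the difference quotient of $\partial^l_y\gamma$ in the variable $y$, with step $t$. For each $t\neq0$ we have $\|u_t\|_2<\infty$. As $L$ commutes with translations in $y$, equation \eqref{eq:main} gives
\[
Lu_t=a_t\cdot(u_t,x\partial_xu_t,x\partial_yu_t)+r_t .
\]
Here $a_t$ is a value, or an average of values, of the differential of $R$ in its last three arguments, and $r_t$ involves only derivatives which are already controlled. By Lemma \ref{lem:equation}, $\|a_t\|_0$ and $\|r_t\|_0$ are bounded uniformly in $t$.

Apply \eqref{eq:apriori} to $\chi(x)u_t$, where the cutoff $\chi$ is supported in $\{x<\epsilon\}$ and equals $1$ near $x=0$. For small $\epsilon$ the term with $a_t=O(\epsilon^{1/4})$ is absorbed. The terms with derivatives of $\chi$ are supported away from the boundary, so they are uniformly bounded. Letting $t\to0$ gives $\|\partial_y^{l+1}\gamma\|_2<\infty$, and the Schauder estimates give the higher norms.

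\emph{Step 3: the expansion.} Rewrite \eqref{eq:main} as
\begin{equation}\label{eq:euler}
(-x^2\partial_x^2+\mathsf C)\gamma=\widetilde R(\gamma),\qquad \widetilde R(\gamma)=R+x^2\partial_y^2\gamma+2xJ\partial_y\gamma .
\end{equation}
Suppose that $\gamma-\gamma_0\in\mc C^\mu$, where $\mu\ge\frac14$ and $\gamma_0$ is a finite sum in $\mc A$ with positive exponents. We start with $\gamma_0=0$ and $\mu=\frac14$. Put $\mu'=\mu+\frac15$; the numbers obtained in this way never lie in $\frac12\Z$. By Lemma \ref{lem:equation}, $\widetilde R(\gamma)-\widetilde R(\gamma_0)\in\mc C^{\mu'}$. By Taylor's formula, $\widetilde R(\gamma_0)$ has an expansion with positive exponents.

On the image of $\pi_j$ the operator in \eqref{eq:euler} is $-x^2\partial_x^2+j(j+1)$. Finite sums in $\mc A$ have preimages of the same kind. An element $w\in\mc C^{\mu'}$ has the preimage
\[
\frac1{2j+1}\Bigl(x^{-j}\int_0^xt^{j-1}w\,dt+x^{j+1}\int_x^{x_0}t^{-j-2}w\,dt\Bigr)\in\mc C^{\mu'},
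\]
where $x_0=0$ if $\mu'>j+1$ and $x_0=\epsilon$ otherwise. The homogeneous solutions are $a(y)x^{-j}+b(y)x^{j+1}$, and the first term cannot occur because $\gamma\to0$. So $\gamma$ is a finite sum with positive exponents modulo $\mc C^{\mu'}$, and the induction continues.
\end{proof}

\section{The correspondence}

\subsection{Harmonic bundles with Nahm poles}
\begin{defn}\label{def:harm}
A harmonic bundle on the interior of $\Sigma$ has \emph{Nahm poles} if near each boundary circle it has a unitary frame in which \eqref{eq:modelH} holds for some unitary triple, up to terms having expansions with exponents $>-1$.
\end{defn}
After a constant change of frame, it is equivalent to require \eqref{eq:modelF} up to such terms. By Proposition \ref{prop:expansion}, the solutions of Theorem \ref{thm:exist} have Nahm poles in this sense: conjugation by $e^{\gamma/2}x^{H/2}$ produces the required frame. By uniqueness, isomorphisms which preserve pole data are isometries. The next theorem therefore proves Theorem \ref{thm:B}.

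\begin{thm}\label{thm:corr}
The groupoid of Higgs bundles with pole data and the groupoid of flat bundles with pole data are both equivalent, by Theorem \ref{thm:exist}, to the groupoid of harmonic bundles with Nahm poles and their isometric isomorphisms.
\end{thm}
\begin{proof}
Take a harmonic bundle with Nahm poles. Rescale a frame as in \eqref{eq:modelH} so that the metric becomes $x^H$. Then
\[
2\nabla_{\bar z}=\partial_x+i\partial_y+b,\qquad \ord b>-1,\qquad \ord(\varphi-f/2)>-1 .
\]
Change the frame by a function whose expansion is the series $1+\rho$ of Lemma \ref{lem:ode}(b). Now $\bar\partial_E=\bar\partial+O(x^\infty)$. The expansion of $\varphi$ is holomorphic, so $\varphi$ is smooth up to the boundary by Lemma \ref{lem:ode}(a). Since $\ord\rho>0$, we still have $\ord(\varphi-f/2)>-1$, and \eqref{eq:pole} holds. We use this frame to extend the Higgs bundle over $\Gamma$, and define $(F,k)$ by declaring the frame adapted.

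For the flat bundle, start from \eqref{eq:modelF} and use Lemma \ref{lem:ode}(b) with $c=0$. This gives $D_x=\partial_x+O(x^\infty)$, and a further change of frame by $1+O(x^\infty)$ gives $D_x=\partial_x$. By flatness $D=d+B(y)\,dy$. Again $\ord(B-f)>-1$ and \eqref{eq:pole} holds. Thus both functors are essentially surjective.

Now let $g$ be an isometric isomorphism, over the interior, between the harmonic bundles of two objects with pole data. In frames as in Definition \ref{def:harm}, $g$ is unitary and satisfies
\[
\partial_xg=gA-A'g .
\]
Here $A,A'$ are the $x$-components of the unitary connections. These vanish for the model, so $A$ and $A'$ lie in $\mc C^{-3/4}$ and have expansions. As $x^{-3/4}$ is integrable, Gronwall's inequality bounds all $\partial_y^lg$. Iterating the integral equation from $x=0$ shows that $g$ has an expansion.

So $g^{\pm1}$ also have expansions in adapted frames. These expansions are annihilated by $\partial_{\bar z}$ in the Higgs case and by $\partial_x$ in the flat case. By Lemma \ref{lem:ode}(a), $g$ extends to an isomorphism over $\Sigma$. It preserves the pole data, because these are determined by the metrics. Thus both functors are fully faithful.
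\end{proof}

\subsection{Smoothness up to the boundary}
\begin{thm}\label{thm:smooth}
For the solution of Theorem \ref{thm:exist}, the expansions of $h$ and $h^{-1}$ are Laurent series. Hence $x^Mh$ and $x^Mh^{-1}$ are smooth up to the boundary for large $M$.
\end{thm}
\begin{proof}
For a Higgs bundle, the expansion of $h$ in an adapted frame is a formal solution, and Corollary \ref{cor:laurent} applies. Its inverse is fixed by $\mf m$ as well.

For a flat bundle, pass to the corresponding Higgs bundle. In its adapted frame, $h$ and $G(1)$ are Laurent series. In the formal frame $G(1)$ the metric is therefore Laurent, and the flat connection is $d+B(1)\,dz$. The change from this frame to the adapted frame of the flat bundle has entries in $\mc A$. It intertwines two connections whose coefficients are power series. By Lemma \ref{lem:ode}(a), it and its inverse are power series.
\end{proof}

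\subsection{General poles}
\begin{thm}\label{thm:generic}
Let $h$ be a harmonic metric for a Higgs bundle near a boundary arc, with $x^Mh^{\pm1}$ smooth up to the arc. Then every point of an open dense subset of the arc has a neighborhood on which $h$ has a Nahm pole for some pole datum.
\end{thm}
\begin{proof}
Work locally in a holomorphic frame which is smooth up to the boundary. Let $d_i$ be the leading principal minors of $h$, with $d_0=1$. They are bounded below by a power of $x$. Near the points of an open dense set, each $d_i$ is therefore $x^{m_i}$ times a positive smooth function.

Write $h=u^\dagger u$ with $u$ upper triangular and $u_{ii}=(d_i/d_{i-1})^{1/2}$. Then $u^{\pm1}$ have expansions without logarithms. In the resulting unitary frame, $\nabla_{\bar z}=\partial_{\bar z}+\alpha$ with $\alpha=-(\partial_{\bar z}u)u^{-1}$ upper triangular. The diagonal of $\alpha$ is $-H/(4x)+O(1)$, where $H$ is the diagonal matrix with entries $m_i-m_{i-1}$.

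By (F4) we have $\varphi=O(1/x)$ in this frame. The curvature formula for the holomorphic subbundle spanned by the first $i$ basis vectors is
\[
\partial_z\partial_{\bar z}\log d_i=\sum_{a\le i}[\varphi,\varphi^\dagger]_{aa}+\sum_{a\le i<b}|\alpha_{ab}|^2 .
\]
Its left side is $O(x^{-2})$, so $\alpha=O(1/x)$. Let $\alpha_0(y)$ and $\varphi_0(y)$ be the coefficients of $1/x$. Write $\alpha_0=S+T$ with $S$ Hermitian and $T$ skew-Hermitian. The coefficients of $x^{-2}$ in Hitchin's equations give
\[
[S,\varphi_0]+[T,\varphi_0]=\tfrac12\varphi_0,\qquad S+2[S,T]=[\varphi_0,\varphi_0^\dagger].
\]
Take the inner product of the second equation with $[S,T]$, and then use the first:
\[
2\bigl|[S,T]\bigr|^2=\bigl\langle[\ad S,\ad T]\varphi_0,\varphi_0\bigr\rangle
=2\operatorname{Re}\bigl\langle[T,\varphi_0],[S,\varphi_0]\bigr\rangle=-2\bigl|[T,\varphi_0]\bigr|^2 .
\]
Thus $\alpha_0$ is normal. Being triangular, it equals its diagonal $-H/4$. The two equations now say that $f=2\varphi_0$ and $H$ belong to a unitary triple. Choosing frames of primitive vectors makes $f$ independent of $y$, and changes $\alpha$ only by terms with exponents $>-1$.

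The harmonic bundle therefore satisfies Definition \ref{def:harm} over a small arc. The first part of the proof of Theorem \ref{thm:corr} is local in $y$ and produces an adapted frame. The change from the original holomorphic frame, and its inverse, have holomorphic expansions. They are smooth by Lemma \ref{lem:ode}(a).
\end{proof}

\section{Transgressive solutions and $\tau$-real sections}

\subsection{Smoothness through the singular curve}
Let $X$ be a closed Riemann surface and $\Gamma\subset X$ a non-empty finite union of disjoint real analytic circles. Near each circle choose a holomorphic coordinate with $\Gamma=\{x=0\}$. Let $E\to X$ be a Higgs bundle or a flat bundle with a pole datum along $\Gamma$. Adapted frames exist on two-sided collars. Passing from $z$ to $-z$ only replaces $N$ by $-N$. So cutting $X$ along $\Gamma$ and applying Theorem \ref{thm:exist} gives a harmonic metric $h$ on $X\setminus\Gamma$ with $|x|^{-H/2}h|x|^{-H/2}\to1$.

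From now on we assume that on each circle all weights have the same parity. Without this assumption the continuation of the model $x^H$ to $x<0$ is indefinite. Near the circle put $\hat h=h$ if the weights are even and $\hat h=\operatorname{sgn}(x)h$ if they are odd.

\begin{defn}
The solution is \emph{transgressive} if $x^M\hat h$ is smooth across $\Gamma$ for large $M$.
\end{defn}

Let $\hat h_{ab}$ be the block of $\hat h$ belonging to the weights $a$ and $b$. Define $\gamma$ on both sides of $\Gamma$ by
\[
\hat h_{ab}=x^{(a+b)/2}(e^\gamma)_{ab}.
\]
The exponents are integers. By Theorem \ref{thm:smooth}, $\gamma$ is Hermitian, smooth up to $\Gamma$ from each side, and zero on $\Gamma$. Let $\sum_{p\geq1}\gamma^\pm_p(y)x^p$ be its Taylor series for $\pm x\ge0$. The \emph{Neumann coefficients} are
\[
\nu_\pm=\sum_{j=0}^{n-1}\pi_j\bigl(\gamma^\pm_{j+1}\bigr).
\]

\begin{thm}\label{thm:criterion}
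The solution is transgressive if and only if $\nu_+=\nu_-$.
\end{thm}
\begin{proof}
The solution is transgressive exactly when the two Taylor series agree, so the condition is necessary.

Under our parity assumption only integer powers of $x$ occur in the derivation of \eqref{eq:main}. Hence $R$ is smooth in $x$, and both Taylor series satisfy the same equation \eqref{eq:euler}. Suppose that they differ, and let $c(y)x^p$ be the lowest term of their difference. The right sides of \eqref{eq:euler} then differ by $O(x^{p+1})$, so $\mathsf Cc=p(p-1)c$. It follows that $c=\pi_{p-1}c=\pi_{p-1}(\nu_+-\nu_-)$, and so $\nu_+\ne\nu_-$.
\end{proof}

\begin{rem}
Consider a flat $\SL(2,\C)$-bundle with weights $\pm1$. The harmonic map into the conformal $3$-sphere is the point $[x\hat h:x]$ of the projectivized light cone, with $\hat h$ written in a parallel frame \cite[\S2.1]{HSW}. It is smooth across $\Gamma$ exactly when the solution is transgressive. Choose the parallel frame to agree with the adapted one at $y=0$. In the chart $(\hat h_{12}/\hat h_{22},1/\hat h_{22})\in\C\times\R$ the map is then $(-y,x)+O(x^2+y^2)$. So it is conformal along $\Gamma$ and meets the equator orthogonally, as required in \cite{HSW}.
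\end{rem}

\begin{rem}\label{rem:symmetry}
In rank two, a reflection symmetry $h(-x,y)=\overline{h(x,y)}$ makes the diagonal parts of $\nu_\pm$ equal and gives $(\nu_-)_{12}=-\overline{(\nu_+)_{12}}$. One real condition remains, namely $\operatorname{Re}(\nu_+)_{12}=0$, and it can fail. Take the trivial flat bundle on $\C\mathbb P^1$, with the pole datum on $\Gamma=\R\mathbb P^1$ given by a diffeomorphism of $\R\mathbb P^1$. By uniqueness the solution is symmetric and takes values in $\mathbb H^2$. If it is transgressive, its Hopf differential extends holomorphically to $\C\mathbb P^1$ and vanishes. The diffeomorphism must then be a M\"obius transformation.

The evenness argument in \cite[\S5.4]{HSW} does not appear to control this term: the hypotheses of the regularity lemma there are also met by the map $(x,y)\mapsto c(|x|)$ for a geodesic $c$. We use no result of that section.
\end{rem}

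\subsection{Real sections}
Let $X$ have genus at least $2$. Recall that $\MDH$ is glued from the moduli spaces of $\SL(n,\C)$ $\lambda$-connections on $X$ and $\overline X$ \cite{Si97}. Its real structure $\tau$ covers $\lambda\mapsto\lambda^*:=-1/\bar\lambda$ and sends a flat connection to its conjugate dual.

A holomorphic family of $\lambda$-connections, $\lambda\in\C$, which is stable at $\lambda=0$ defines a section over $\C$. Suppose that there are sesquilinear pairings $P(\lambda)$ between the flat connections at $\lambda^*$ and $\lambda$, which are parallel and holomorphic in $\lambda\in\C^*$, with
\begin{equation}\label{eq:real}
\det P(\lambda)=1,\qquad P(\lambda^*)^\dagger=P(\lambda).
\end{equation}
Then the section is $\tau$-real and extends over $\infty$. In rank two, \eqref{eq:real} is the definition of a \emph{negative} section \cite{BHR}, \cite[\S2.4]{HSW}.

We say that the signs are \emph{consistent} if there is a locally constant sign on $X\setminus\Gamma$ which changes exactly at the circles with odd weights. We then let $\hat h$ denote the product of $h$ with this sign. If odd weights occur, then $n$ is even, so $\det\hat h=\det h$.

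\begin{thm}\label{thm:section}
Let $(E,\Phi)$ be a stable $\SL(n,\C)$-Higgs bundle on $X$. Let $h$ be a transgressive solution with $\det h=1$, consistent signs and some non-zero weight. Then the associated family of $h$ is gauge equivalent on $X\setminus\Gamma$ to a family of smooth $\lambda$-connections on $X$, which equals $(E,\Phi)$ at $\lambda=0$ and satisfies \eqref{eq:real}. The resulting $\tau$-real section of $\MDH$ is not a twistor line.
\end{thm}
\begin{proof}
Near each circle, $\pm\hat h$ has a single Laurent expansion, valid on both sides, which is a formal solution. Let $G=\exp(\lambda e/x)(1+\rho)$ be its frame, which is Laurent by Corollary \ref{cor:laurent}. As $\tr\varphi^*=0$, the series $\det G$ is holomorphic. Dividing by its $n$-th root we may assume $\det G=1$.

Let $\eta(\lambda)$ be the truncation of $\log(1+\rho)$ at a high order, and let $\chi(x)$ be a cutoff equal to $1$ near $x=0$. Then
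\[
\widetilde G(\lambda)=\exp(\chi\lambda e/x)\exp(\chi\eta(\lambda))
\]
is a gauge transformation on $X\setminus\Gamma$ of determinant one. It is entire in $\lambda$ and $\widetilde G(0)=1$. Since $\eta$ has positive order, the entries of $\widetilde G^{\pm1}$ are smooth functions divided by a power of $x$. The same holds for the coefficients of $\widetilde G^{-1}D''_\lambda\widetilde G$ and $\widetilde G^{-1}D'_\lambda\widetilde G$. By \eqref{eq:frame}, their expansions have no negative powers if the truncation is high enough. This is the required smooth family.

The form $\hat h$ is a parallel pairing between $\nabla^{\lambda^*}$ and $\nabla^\lambda$. Hence
\[
P(\lambda)=\widetilde G(\lambda^*)^\dagger\,\hat h\,\widetilde G(\lambda)
\]
is parallel for the new family and satisfies \eqref{eq:real}. It is smooth across $\Gamma$ by Lemma \ref{lem:ode}(a).

Suppose that the section is the twistor line of a smooth harmonic metric $h_0$. Then all its points are stable, so there is an entire family $g(\lambda)$ of gauge transformations to the family of $h_0$, with $\det g=1$ and $g(0)=1$. By irreducibility, $P(\lambda)=c\,g(\lambda^*)^\dagger h_0\,g(\lambda)$ with $c^n=1$. At a point of $X\setminus\Gamma$ put $A=\widetilde Gg^{-1}$. Then
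\[
\hat h\,A(\lambda)=c\,\bigl(A(\lambda^*)^\dagger\bigr)^{-1}h_0 .
\]
The left side is entire and the right side is holomorphic at $\infty$, so both are constant. This gives $\hat h=ch_0$, which is impossible because $\hat h$ has a pole.
\end{proof}

\begin{thm}\label{thm:converse}
Let $s$ be a negative $\tau$-real section in rank two, all of whose points are stable, and let $s(0)=(E,\Phi)$. Then there are a proper real analytic subset $Z\subset X$ and a solution $\hat h$ of \eqref{eq:hitchin} on $X\setminus Z$, positive or negative definite at each point, whose associated family is gauge equivalent to $s$ there. Along an open dense subset of every arc in $Z$, the form $\hat h$ is either smooth or has a transgressive Nahm pole with weights $\pm1$.
\end{thm}
\begin{proof}
Choose a holomorphic lift of $s$ over $\C$ \cite[Lemma 2.2]{BHR} and pairings $P(\lambda)$ as in \eqref{eq:real}. On small discs in $X$ there are frames of determinant one, depending holomorphically on $\lambda$ for $|\lambda|<2$, in which the flat connections are $d+\lambda^{-1}B(z,\lambda)\,dz$ with $B$ holomorphic. In these frames
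\begin{equation}\label{eq:P}
\partial_zP=\lambda^{-1}PB(z,\lambda),\qquad \partial_{\bar z}P=-\lambda B(z,\lambda^*)^\dagger P .
\end{equation}
In particular, $P$ is real analytic in the point $p\in X$. Let $W_p\to\C\mathbb P^1$ be the bundle whose sections are the functions $u$, holomorphic for $|\lambda|\le1$, such that $Pu$ is holomorphic for $1\le|\lambda|\le\infty$. Then $W_p\cong\mc O(d_p)\oplus\mc O(-d_p)$ with $d_p\ge0$. The sections of $W_p(-d)$ form the kernel of a Toeplitz operator, which is Fredholm and real analytic in $p$.

We claim that $d=\min_pd_p$ is zero. Suppose not. On the open set where $d_p=d$, the subbundles $\mc O(d)\subset W_p$ depend smoothly on $p$. By \eqref{eq:P}, the $z$-component of the connection has only a simple pole at $\lambda=0$, and its $\bar z$-component has only a simple pole at $\infty$. The second fundamental forms of $\mc O(d)$ are therefore homomorphisms $\mc O(d)\to\mc O(1-d)$, and they vanish.

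Fix $\lambda_0$ with $0<|\lambda_0|<1$. On some open subset of the universal cover, the fiber of $\mc O(d)$ at $\lambda_0$ thus agrees with a parallel line $\ell$. Consider the condition that $W_p(-d)$ has a non-zero section with $u(\lambda_0)\in\ell$. It says that a real analytic family of Fredholm operators is not injective, so it is real analytic in $p$ and holds everywhere. Hence $\ell$ is the fiber of $\mc O(d)$ wherever $d_p=d$. So $\ell$ is invariant under the monodromy, contrary to stability. This proves the claim.

The set $Z=\{d_p>0\}$ is therefore a proper real analytic subset. On its complement there is a unique Birkhoff factorization
\[
P(\lambda)=A(\lambda^*)^\dagger\,\hat h\,A(\lambda),\qquad A(0)=1 .
\]
By \eqref{eq:real} and uniqueness, $\hat h$ is Hermitian of determinant one, hence definite. After gauging by $A^{-1}$, the family still equals $(E,\Phi)$ at $\lambda=0$, and $\hat h$ is a parallel pairing between the connections at $\lambda^*$ and $\lambda$. So the family has a simple pole at $\infty$ as well, and it is the associated family of $\hat h$.

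Finally, $\hat h^{-1}$ is the constant Fourier block of the inverse of the Toeplitz operator of $P$. By analytic Fredholm theory, $\hat h^{\pm1}$ is locally a real analytic matrix divided by a non-zero real analytic function. Near a generic point of an arc in $Z$, that function is $x^M$ times a unit. Theorem \ref{thm:generic} applies, and in rank two the weights are either zero or $\pm1$.
\end{proof}

\subsection{Sections of large energy in every rank}
The energy of a section \cite{BeHR}, normalized as in \cite[\S6]{HSW}, is $\mc E=2i\int_X\tr(\Phi\wedge\Psi)$. Here $\bar\partial+\lambda\Psi+\dots$ is the $(0,1)$-part of a lift with Higgs field $\Phi$.

Let $\iota$ be an antiholomorphic involution of $X$ whose fixed point set $\Gamma$ disconnects $X$. Such surfaces exist in every genus. Choose a square root of the canonical bundle $K$, and put
\[
E=L_1\oplus\dots\oplus L_n,\qquad L_i=K^{(n+1-2i)/2}.
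\]
Let $\Phi_q$ have the components $\alpha_i=\frac12\sqrt{i(n-i)}\colon L_i\to L_{i+1}K$ for $1\le i<n$, and $\alpha_0=q\colon L_n\to L_1K$ with $q\in H^0(X,K^n)$. This Higgs bundle is stable \cite{Hi92}. Give $L_i$ the weight $n+1-2i$. The local frames $dz^{(n+1-2i)/2}$ are then adapted to a pole datum along $\Gamma$.

\begin{thm}\label{thm:examples}
If $\iota^*\bar q=q$, the solution for $(E,\Phi_q)$ with this pole datum is transgressive. It defines a $\tau$-real section $s_q$ which is not a twistor line. If $q\ne0$, then $\mc E(s_{tq})\to\infty$ as $t\to\infty$.
\end{thm}
\begin{proof}
Let $\omega$ be a primitive $n$-th root of unity. The automorphism $\operatorname{diag}(\omega^i)$ preserves the pole datum and multiplies $\Phi_q$ by a root of unity, which does not affect \eqref{eq:hitchin}. By uniqueness, $h=\operatorname{diag}(h_i)$. The antidiagonal pairing identifies the data with their duals, so $h_ih_{n+1-i}=1$. The equations for the $h_i$ involve $q$ only through $|q|$, so the $h_i$ are invariant under $\iota$. Near $\Gamma$ we have $\iota(z)=-\bar z$. Thus $\gamma$ is diagonal and even in $x$, with $\gamma_{ii}=-\gamma_{n+1-i,n+1-i}$.

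The Weyl element of $\mf{sl}_2$ reverses the entries of a diagonal matrix, and it acts on the zero weight space of $V_j$ by $(-1)^j$. Hence $\pi_j\gamma=0$ for even $j$. For odd $j$, evenness in $x$ gives $\gamma^+_{j+1}=\gamma^-_{j+1}$. So $\nu_+=\nu_-$. The signs are consistent because $\Gamma$ divides $X$ into two halves, and Theorems \ref{thm:criterion} and \ref{thm:section} apply.

For a $2$-form which is smooth after multiplication by a power of $x$, let $\fp\int$ be the constant term, as $\epsilon\to0$, of its integral over the complement of $\{|x|\le\epsilon\}$. This vanishes on $d\theta$ for every $1$-form $\theta$ of the same kind, since the boundary term in Stokes' formula is odd in $\epsilon$. For the lift in Theorem \ref{thm:section} we have $\Psi=\Phi^*+\bar\partial(\partial_\lambda\widetilde G|_{\lambda=0})$, and the second summand contributes an exact form. With $a_i=|\alpha_i|^2_h$ we get
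\[
\mc E(s_q)=4\,\fp\int_X(a_0+\dots+a_{n-1})\,dx\,dy .
\]
Equation \eqref{eq:hitchin} gives $\partial_z\partial_{\bar z}\log(h_1\cdots h_i)=a_0-a_i$. The finite part of the integral of the left side depends only on the degree of $L_1\cdots L_i$. The density $a_0$ is smooth on $X$. Therefore
\[
\mc E(s_q)=c(n,X)+4n\int_Xa_0\,dx\,dy .
\]
Now replace $q$ by $tq$, and fix a small disc away from $\Gamma$ and from the zeros of $q$. By (F4), $a_i\le Ct^{2/n}$ on this disc for $t\geq1$. The product $a_0a_1\cdots a_{n-1}$ is a positive constant times $t^2|q|^2$. Hence $a_0\ge c\,t^{2/n}$ on the disc, and the energy tends to infinity.
\end{proof}

Non-zero differentials with $\iota^*\bar q=q$ always exist, so this proves Theorem \ref{thm:E}. For $n\ge3$ and $q\neq0$ these sections are not symmetric powers of sections of rank two, because $\tr\Phi_q^2=0$ while $\Phi_q$ is not nilpotent.

\end{document}
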